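\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\can}{\mathrm{can}}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

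\begin{document}

\title[Fontaine's conjecture on singular formal schemes]{Fontaine's conjecture for torsion crystalline local systems on singular formal schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a $\Zp$-local system on the generic fiber of a normal $p$-adic formal scheme is crystalline if its reductions are torsion crystalline with bounded Hodge--Tate weights. Both the model and the generic fiber may be singular, and we determine exactly the formal schemes on which the statement holds \'etale locally. The proof rests on a Harnack inequality for crystalline periods. It follows that the crystalline locus in the universal deformation space is closed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be a prime, and let $K$ be a complete discretely valued extension of $\Qp$ with perfect residue field $k$. Many $p$-adic representations of $G_K$ are accessible only through congruences, and deformation theory needs local conditions that can be read off from finite quotients. Fontaine expected crystallinity to be such a condition once the weights are bounded. Call a finite $G_K$-module \emph{torsion crystalline with weights in $[a,b]$} if it is a quotient of a lattice in a crystalline representation with Hodge--Tate weights in $[a,b]$.

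\begin{conj}[\cite{Fon}] \label{conj}
Let $T$ be a finite free $\Zp$-representation of $G_K$. If every $T/p^nT$ is torsion crystalline with weights in $[0,r]$, then $T$ is crystalline with weights in $[0,r]$.
\end{conj}

This is a theorem of Liu (\cite{Liu07}). Gao (\cite{Gao18}) showed that $T$ is still crystalline if $r$ is replaced by $r_n<\frac{1}{2d}\log_{16}n$ for large $n$, where $d$ is the rank of $T$. See \cite[App.~B]{Gao23} for a correction to both proofs.

Now let $\fX$ be a flat $p$-adic formal scheme, locally topologically of finite type over $\cO_K$, with generic fiber $X$. Following Faltings (\cite{Fal}), and Guo--Yang for singular $\fX$ (\cite[Def.~4.4]{GY}), a $\Zp$-local system on $X$ is \emph{crystalline} if it is associated with an $F$-isocrystal on the special fiber of $\fX$. Torsion crystalline local systems are defined as above, so Conjecture~\ref{conj} makes sense over $\fX$. Moon proved it for smooth $\fX$ (\cite{Moon}). Guo--Yang derived it, along with its semistable version on semistable models, from their pointwise criterion (\cite[\S 1.1]{GY}). Guo has extended that criterion to regular $\fX$ (\cite[\S 1.3]{Guo}), so Liu's theorem also gives the regular case.

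All of these arguments reduce the problem to Galois representations, using either purity or the pointwise criterion. Both reductions fail already for a normal relative curve (Example~\ref{eg:cone}). We prove that Fontaine's conjecture nevertheless holds.

We say that $\fX$ is \emph{$\eta$-unibranch} if every connected formal scheme \'etale over $\fX$ has connected generic fiber. This is the case when $\cO_{\fX}$ is integrally closed in $\cO_{\fX}[1/p]$, for instance when $\fX$ is normal or has reduced special fiber.

\begin{thm}[Thm.~\ref{thm:main}, Prop.~\ref{prop:converse}] \label{thm:intro}
Let $r$ be a positive integer.
\begin{enumerate}
\item Suppose $\fX$ is normal, or more generally $\eta$-unibranch. Let $T$ be a $\Zp$-local system on $X$ such that every $T/p^nT$ is torsion crystalline with weights in $[0,r]$. Then $T$ is crystalline with weights in $[0,r]$.
\item If $\fX$ is not $\eta$-unibranch, this implication fails on some formal scheme \'etale over $\fX$.
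\end{enumerate}
\end{thm}

Our estimates are linear in $r$. As a result, the problem for weights of any sublinear growth reduces to the case of a point.

\begin{thm}[Thm.~\ref{thm:main}] \label{thm:growth}
Suppose $\fX$ is $\eta$-unibranch, and let $T$ be a $\Zp$-local system of rank $d$ on $X$. If $T/p^nT$ is torsion crystalline with weights in $[-r_n,r_n]$ where $r_n=o(n)$, then $T$ is crystalline if and only if it is so at every classical point. In particular, $T$ is crystalline if the weights can be taken in $[0,r_n]$ with $r_n<\frac1{2d}\log_{16}n$ for large $n$.
\end{thm}

The application to deformation rings in \cite{Moon} extends as well.

\begin{thm}[Thm.~\ref{thm:def}]
Suppose $\fX$ is connected and $\eta$-unibranch. The crystalline deformations with weights in $[0,r]$ of an absolutely irreducible residual representation of $\pi_1(X)$ are cut out by a closed ideal of the universal deformation ring.
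\end{thm}

\begin{rem}
We do not treat semistable local systems on singular log formal schemes, and we claim no prismatic description of crystalline local systems on singular $\fX$.
\end{rem}

\noindent\textbf{Strategy of the proof.}
If $T$ is crystalline, two points $x,y$ of $X$ with the same reduction have the same $D_{\cris}$. This gives an isomorphism $c_{x,y}$ between $T_x$ and $T_y$ over a period ring. We show that such isomorphisms suffice to reconstruct the $F$-isocrystal, using the Riemann--Hilbert functor of \cite{LZ} and flat descent as in \cite{Ogus}.

The main point is that the denominators of $c_{x,y}$ are bounded in terms of $x$, $y$ and $r$, independently of $T$ and its rank. Near a generic point we deduce this from integral $p$-adic Hodge theory over a field. The Izumi--Rees theorem (\cite{Rees}) spreads the bound over a whole tube at the price of changing the norm on the period ring, and Frobenius undoes this change, as in Dwork's trick. The bound forces $c_{x,y}$ to be functorial in $T$. It therefore passes to torsion quotients, in the spirit of \cite{Liu12}, and then to the limit.

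\medskip
\noindent\textbf{Outline.}
Section~\ref{sec:cris} sets up period rings and crystalline local systems. Section~\ref{sec:transport} describes crystallinity in terms of the $c_{x,y}$, and Section~\ref{sec:harnack} bounds them. Theorems~\ref{thm:intro} and~\ref{thm:growth} are proved in Section~\ref{sec:proof}. Section~\ref{sec:def} treats deformation rings.

\medskip
\noindent\textbf{Notation and convention.}
Put $W=W(k)$ and $K_0=W[1/p]$, with Frobenius $\sigma$. Formal schemes are regarded over $W$ and rigid spaces over $K_0$. A local system is an \'etale $\Zp$-local system with finite free stalks. We normalize valuations by $v(p)=1$, and the valuation of a matrix is the least valuation of an entry. For an algebraically closed field $\kappa$ of characteristic $p$, let $C_\kappa$ be a completed algebraic closure of $W(\kappa)[1/p]$. The cyclotomic character $\chi$ has weight $1$. We use freely that $W$-algebras topologically of finite type are excellent.

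\section{Crystalline local systems on singular models} \label{sec:cris}

In Sections~\ref{sec:cris}--\ref{sec:harnack} we take $\fX=\Spf R$ with
\[
R=W\langle f_1,\dots,f_m\rangle/(q_1,\dots,q_l).
\]
The definitions globalize in the evident way.

\subsection*{Period rings}
A \emph{test ring} is a perfectoid Tate ring $Q$ admitting a continuous map from $\mathbf{C}_p$. Let $v$ be the spectral valuation on $Q$ and on $Q^\flat$. We have the usual rings $\Ainf(Q)=W(Q^{\flat\circ})$, $A_{\cris}(Q)$, $B^+_{\cris}(Q)$, $B_{\dR}^+(Q)$, the map $\theta$, and the element $t$, which is well defined up to a unit. For $s=\sum_n[a_n]p^n$ in $\Ainf(Q)[1/(p[p^\flat])]$ and $\rho\ge1$, put
\begin{equation} \label{eq:vrho}
v_\rho(s)=\inf_n\,\bigl(n+\rho\, v(a_n)\bigr).
\end{equation}
For an interval $I\subset[1,\infty)$, let $B_I(Q)$ be the completion of this ring for the $v_\rho$ with $\rho\in I$. Put $B=B_{[1,\infty)}$, and let $B^+$ be the closure of $\Ainf[1/p]$ in $B$. A \emph{$\varphi$-module} is a finite projective module $M$ with an isomorphism $\varphi^*M\cong M$. The following facts are standard (\cite[\S\S 4, 5, 8]{KL}, \cite[\S\S II.1--II.2]{FS}, \cite[\S 10.1]{SW}).

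\begin{enumerate}[label=(P\arabic*)]
\item We have $v_\rho(\varphi(s))=v_{p\rho}(s)$. If $Q$ is a field, $v_\rho$ is a valuation on $B(Q)$. In general $v_\rho$ is the infimum of its values at the geometric points of $Q$. In particular it extends to $B_I(Q)[1/t]$ for $\rho \in I$.
\item On $B^+$, $v_\rho$ is nondecreasing in $\rho$, so $B^+$ is complete for $v_1$. There is a natural map $B^+_{\cris}\to B^+$, with $v_1\geq0$ on $A_{\cris}$, and a map $B^+\to B^+_{\cris}$ such that both composites are $\varphi$.
\item Each $B_I$ is a $v$-sheaf. A $\varphi$-module $M$ over $B(Q)$ defines a vector bundle on the Fargues--Fontaine curve of $Q^\flat$ with global sections $M^{\varphi=1}$. The element $t$ cuts out a Cartier divisor $\infty\cong\Spa Q$ on this curve.
\item Let $V$ be a connected affinoid over $K_0$, with profinite fundamental group $\Gamma_V$. The completed universal cover of $V$ is given by a test ring $Q_V$, and $\Spa Q_V\to V$ is a $\Gamma_V$-torsor. For $Q=Q_V$, the infimum in (P1) may be restricted to the points above classical points of $V$, or to the points above the finitely many Shilov points of $V$. The same holds for $v$ on $Q_V$.
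\end{enumerate}

For fields, the next lemma goes back to \cite[\S\S 1.10, 4.1]{FF}.

\begin{lem} \label{lem:plus}
For a $\varphi$-module $M$ over $B^+_{\cris}(Q)$, we have
\[
M^{\varphi=1}=(M\otimes B^+)^{\varphi=1}=(M\otimes B)^{\varphi=1}.
\]
\end{lem}

\begin{proof}
The first equality follows from (P2). Write $M$ as a summand of a free module. The coordinate vector $s$ of an element of $(M\otimes B)^{\varphi=1}$ satisfies $\varphi(s)=Gs$ for a matrix $G$ over $B^+$. Hence $v_{p^h}(s)\ge v_1(s)+hv_1(G)$ for all $h\geq 0$. We must show that each coordinate $b$ lies in $B^+$.

Write $b=\sum_{i\ge0}b_i$ with $b_i\in\Ainf[1/(p[p^\flat])]$ and $v_\rho(b_i)\ge i$ for $1\le\rho\le i$. For $i\geq 1$, let $b_i'$ be the sum of the terms $[a_n]p^n$ of $b_i$ with $n<0$. These have $v(a_n)>0$, so $b'=\sum_{i\geq 1} b_i'$ lies in $B^+$. The series $b-b'=b_0+\sum_{i \geq 1}(b_i-b_i')$ has its terms in $p^{-c}W(Q^\flat)$ for a fixed $c$. Its sum therefore has an expansion $\sum_{n\geq -c}[a_n]p^n$ for which \eqref{eq:vrho} holds (\cite[Prop.~5.1.2]{KL}). Thus $n+p^hv(a_n)$ is bounded below by a linear function of $h$. This forces $v(a_n)\geq0$ for all $n$, so $b\in B^+$.
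\end{proof}

\subsection*{Isocrystals}
An \emph{enlargement} is a triple $z=(A,\iota,\bar z)$ consisting of a $p$-complete $p$-torsion free ring $A$, a map $\iota\colon W\to A$, and a map $\bar z\colon R\to(A/p)_{\mathrm{red}}$ compatible with $\iota$. Put $Fz=(A,\iota\sigma,\bar z^{\,p})$. An \emph{$F$-isocrystal} $\cE$ assigns to each $z$ a finite projective $A[1/p]$-module $\cE(z)$ and an isomorphism $\Phi\colon\cE(Fz)\to\cE(z)$, compatibly with base change.

It suffices to give these data when $A$ is topologically of finite type over $W$. Indeed, any $z$ receives a map from such an enlargement, generated by lifts $a_i$ of the $\bar z(f_i)$ and by the $q_j(a)^N/p$ for large $N$, and any two such maps factor through a third. So these are the convergent $F$-isocrystals of \cite{Ogus}. By Dwork's trick (cf.~\cite[Prop.~2.18]{Ogus}), they agree with locally free $F$-isocrystals on the crystalline site.

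A \emph{test point} is a continuous map $x\colon R\to Q^\circ$ with $Q$ a test ring. The map $x|_W$ lifts uniquely to $\Ainf(Q)$, and $(A_{\cris}(Q)/p)_{\mathrm{red}}=Q^\circ/Q^{\circ\circ}$. So $x$ makes $A_{\cris}(Q)$ into an enlargement $[x]$. As $\varphi$ is a morphism $[x]\to F[x]$, the module $\cE([x])$ is a $\varphi$-module over $B^+_{\cris}(Q)$. We write $T_x$ for the pullback along $x$ of a local system $T$.

\begin{defn}[cf.~{\cite{Fal}, \cite[Def.~4.4]{GY}}]
A \emph{crystalline structure} on $T$ is an $F$-isocrystal $\cE$ together with $\varphi$-equivariant isomorphisms $\cE([x])[1/t]\cong T_x\otimes B^+_{\cris}(Q)[1/t]$, functorial in the test points $x$ that are affinoid perfectoid objects of the pro-\'etale site of $X$. We call $T$ \emph{crystalline} if it admits such a structure.
\end{defn}

For these objects $Q^+=Q^\circ$. By Lemma~\ref{lem:plus} and $v$-descent, it is equivalent to give $\varphi$-equivariant isomorphisms
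\[
\vartheta_x\colon\cE([x])\otimes B(Q)[1/t]\xrightarrow{\ \sim\ }T_x\otimes B(Q)[1/t]
\]
functorial in \emph{all} test points. Crystallinity is preserved by isogenies, sums, duals, Tate twists and pullbacks, including extension of $k$.

\subsection*{Discrete points}
A test point $x\colon R\to\cO_{C_\kappa}$ is \emph{discrete} if its image lies in a finite extension $E$ of $W(\kappa)[1/p]$. It is \emph{classical} if moreover $\kappa=\bar k$, $x(R)\subset\overline K$, and $x|_W$ is a power of $\sigma$. A discrete point gives an enlargement $z_x=(W(\kappa),x|_W,\bar x)$ mapping to $[x]$, and a representation $T_x$ of $G_E$. When $T_x$ is crystalline, put $D_x=D_{\cris}(T_x)$.

Suppose $T$ has a crystalline structure. Then $T_x$ is crystalline and $\vartheta_x$ identifies $\cE(z_x)$ with $D_x$. The \emph{weights} of $T$ are those of its stalks at classical points. If they lie in $[-r,r]$, then
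\begin{equation} \label{eq:poles}
t^r\vartheta\text{ and }t^r\vartheta^{-1}\text{ are defined over }B^+.
\end{equation}
Indeed, suppose $t^h\vartheta^{\pm1}$ has no pole and $h>r$. Its restriction to $\infty$ vanishes at classical points, hence vanishes by (P4), so $t^{h-1}\vartheta^{\pm1}$ has no pole. Induction and Lemma~\ref{lem:plus} give \eqref{eq:poles}. In particular, $T_x$ has weights in $[-r,r]$ at every discrete point $x$.

\begin{lem} \label{lem:field}
Let $E$ be a finite extension of $W(\kappa)[1/p]$. There is a constant $a_E$ with the following property. If $T$ is a crystalline $\Zp$-representation of $G_E$ with weights in $[-r,r]$, then $D_{\cris}(T)$ has a basis whose matrix $P$ in a basis of $T$ satisfies
\[
v_1(P^{\pm1})\ge-a_Er,\qquad\varphi(P)=PG,\qquad v(G^{\pm1})\ge-r,
\]
where $G$ has entries in $W(\kappa)[1/p]$.
\end{lem}

\begin{proof}
By \cite[Thm.~5.6]{BS}, $T$ is the \'etale realization of a prismatic $F$-crystal $\mathcal M$ in vector bundles on $\cO_E$. On every prism $(A,I)$ we have $I^r\mathcal M\subset\varphi^*\mathcal M\subset I^{-r}\mathcal M$, since this holds for the Breuil--Kisin module. Let $M$ be the value of $\mathcal M$ on $(\Ainf,\varphi(\ker\theta))$, and let $\mu=[\epsilon]-1$. There are equivariant inclusions
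\[
\mu^rM\subset T\otimes\Ainf\subset\mu^{-r}M
\]
by \cite[Thm.~3.2.2]{Liu07} and a Tate twist; see also \cite[\S 4.3]{BMS}.

Choose $h$ such that $p^h$ is at least the ramification index of $E$. The map $\varphi^h\colon\Ainf\to A_{\cris}$ makes $(A_{\cris},(p))$ a prism over $\cO_E$. Its structure map factors through $\kappa$, because $[p^\flat]^p\in pA_{\cris}$. So it receives a $G_E$-invariant map from $(W(\kappa),(p))$, and
\[
M\otimes_{\varphi^h}A_{\cris}=\Lambda\otimes_{W(\kappa)}A_{\cris},\qquad\Lambda=\mathcal M(W(\kappa),(p)).
\]
Thus $\Lambda$ is a lattice in $D_{\cris}(T)$ with $p^r\Lambda\subset\varphi(\Lambda)\subset p^{-r}\Lambda$. For a basis of $\Lambda$, the matrices $\varphi^h(\mu)^rP^{\pm1}$ have entries in $A_{\cris}$. Take $a_E=v_1(\varphi^h(\mu))$.
\end{proof}

Let $x$ be a discrete point with $T_x$ crystalline, let $j\in\{0,1\}$, and let $\gamma$ be a continuous automorphism of $C_\kappa$ inducing $\sigma^j$ on $W(\kappa)$. Transport of structure gives a $\sigma^j$-semilinear bijection $\gamma\colon D_x\to D_{\gamma x}$. The linear map $\gamma\varphi^{-j}$ extends to
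\[
\can_\gamma\colon T_x\otimes B(C_\kappa)[1/t]\xrightarrow{\ \sim\ }T_{\gamma x}\otimes B(C_\kappa)[1/t].
\]
This is functorial in the crystalline representation $T_x$, and its matrix is $\gamma(P)\varphi^j(P)^{-1}$. So for weights in $[-r,r]$,
\begin{equation} \label{eq:can}
v_1(\can_\gamma^{\pm1})\ge-(2a_E+1)r.
\end{equation}

\section{Transport datum} \label{sec:transport}

For $j\in\{0,1\}$, the pairs $(x,y)$ of test points with $[y]=F^j[x]$ are the test points of the open subspace
\[
X^{(j)}=\bigcup_{N\geq 1}\bigl\{v\bigl(y(f_i)-x(f_i)^{p^j}\bigr)\ge1/N\text{ for all }i\bigr\}\subset X\times_{K_0,\sigma^j}X.
\]

\begin{defn}
Let $T$ be a local system that is crystalline at all classical points. A \emph{transport datum} on $T$ consists of $\varphi$-equivariant isomorphisms
\[
c^j_{x,y}\colon T_x\otimes B(Q)[1/t]\xrightarrow{\ \sim\ }T_y\otimes B(Q)[1/t]\qquad(j=0,1),
\]
functorial in the test points $(x,y)$ of $X^{(j)}$, such that at classical points:
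\begin{enumerate}[label=(T\arabic*)]
\item $c^{j'}_{y,w}\circ c^j_{x,y}=c^{j+j'}_{x,w}$ whenever $j+j'\le1$;
\item $c^j_{x,\gamma x}=\can_\gamma$ for every $\gamma$ inducing $\sigma^j$.
\end{enumerate}
\end{defn}

By (P4), condition (T1) then holds at all test points. A crystalline structure gives a transport datum by
\begin{equation} \label{eq:c}
c^j_{x,y}=\vartheta_y\circ\Phi^{-j}\circ\vartheta_x^{-1}.
\end{equation}
Here (T1) is clear. For $x$ discrete and $e\in\cE(z_x)$, the element $\Phi^{-j}(\varphi^je)$ is the image of $e$ under $\sigma^j\colon z_x\to F^jz_x=z_{\gamma x}$. So \eqref{eq:c} and the functoriality of $\vartheta$ give
\begin{equation} \label{eq:gamma}
c^j_{x,\gamma x}\bigl(\vartheta_x(\varphi^je)\bigr)=\gamma\bigl(\vartheta_x(e)\bigr).
\end{equation}
This proves (T2), even at discrete points. We now prove a converse, valid for every $R$. It needs an inequality of {\L}ojasiewicz type.

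\begin{lem} \label{lem:loj}
For each rational $\delta>0$ there is a rational $\varepsilon>0$ such that every $W$-algebra map $\bar a\colon R\to\cO_{\overline K}/p^\delta$ agrees modulo $p^\varepsilon$ with a $W$-linear classical point.
\end{lem}

\begin{proof}
Some product of $n$ minimal primes of $R$ is zero, and $\bar a$ kills one of them modulo $p^{\delta/n}$. So we may assume that $R$ is a domain. Choose a finite injection $R_0=W\langle s_1,\dots,s_d\rangle\to R$. Let $R_1$ be the normalization of $R_0$ in a finite Galois extension of its fraction field containing $R$, with group $\Delta$. Lift $\bar a|_{R_0}$ to $\cO_{\overline K}$, and extend the lift to $b\colon R_1\to\cO_{\overline K}$.

For indeterminates $\lambda_i$, the polynomial $\prod_{g\in\Delta}(Z-\sum_i\lambda_ig(f_i))$ has coefficients in $R_0[\lambda]$ and vanishes at $Z=\sum_i\lambda_if_i$. Hence
\[
\prod_{g\in\Delta}\sum_i\lambda_i\bigl(\bar a(f_i)-b(gf_i)\bigr)\equiv0\pmod{p^\delta}.
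\]
By Gauss's lemma, some $b\circ g$ agrees with $\bar a$ modulo $p^{\delta/|\Delta|}$.
\end{proof}

\begin{thm} \label{thm:criterion}
A transport datum on $T$ determines a crystalline structure on $T$, compatibly with restriction to affine open subsets of $\fX$.
\end{thm}

\begin{proof}
Resolve the singularities of $\Spec R[1/p]_{\mathrm{red}}$ (\cite{Tem}), and cover the analytification by finitely many affinoids with toric charts. Their disjoint union $S$ is a smooth affinoid, and $S\to X$ is a $v$-cover. Let $S^{(j)}\subset S\times_{K_0,\sigma^j}S$ be the preimage of $X^{(j)}$. It is open, hence smooth.

\emph{Step 1: the connection.}
By \cite[Thm.~1.5, 3.9]{LZ} (see also \cite[\S 3]{DLLZ}), a local system on a smooth rigid space that is de Rham at classical points is de Rham, and $D_{\dR}$ commutes with pullback. So $M=D_{\dR}(T|_S)$ is a vector bundle with connection, and $M\otimes\cO\mathbb B_{\dR}\cong T\otimes\cO\mathbb B_{\dR}$. Through $B[1/t]\to B_{\dR}$, the $c^j$ induce horizontal isomorphisms
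\[
\varepsilon^j\colon\mathrm{pr}_1^*M\xrightarrow{\ \sim\ }\mathrm{pr}_2^*M\quad\text{on }S^{(j)}
\]
satisfying the cocycle condition (T1). In particular $\varepsilon^0$ is the identity on the diagonal. Being horizontal, it is the Taylor isomorphism on the formal neighborhood of the diagonal.

\emph{Step 2: the $F$-isocrystal.}
Let $z=(A,\iota,\bar z)$ be topologically of finite type, with generic fiber $Y$, and lift $\bar z(f_i)$ to $a_i\in A$. Let $U_z\subset Y\times_{K_0}S$ be the union over $N$ of the affinoids $\{v(a_i-f_i)\ge1/N\text{ for all }i\}$. These are flat over $Y$, and by Lemma~\ref{lem:loj} they are faithfully flat for large $N$. Since $U_z\times_YU_z$ maps to $S^{(0)}$, the isomorphism $\varepsilon^0$ is a descent datum on the pullback of $M$ to $U_z$.

Coherent sheaves descend along quasi-compact faithfully flat maps of rigid spaces (\cite[Thm.~3.1]{BG}). We obtain a finite projective $A[1/p]$-module $\cE(z)$, compatible with base change, and an isomorphism
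\begin{equation} \label{eq:descent}
\cE(z)\otimes\cO_{U_z}\cong M\otimes\cO_{U_z}.
\end{equation}
Similarly $U_z\times_YU_{Fz}$ maps to $S^{(1)}$, and $\varepsilon^1$ descends by (T1) to an isomorphism $\Phi^{-1}\colon\cE(z)\to\cE(Fz)$. This defines an $F$-isocrystal $\cE$.

\emph{Step 3: comparison over $B_{\dR}$.}
Let $x\colon\cO(S)\to Q$ be either a classical point or the universal cover of a component of $S$. Choose a continuous $K_0$-algebra lift $\tilde x\colon\cO(S)\to B^+_{\dR}(Q)$, and a map $z\to[x]$ with $z$ topologically of finite type. Modulo each power of $\ker\theta$, these give a point of $U_z$. Specializing \eqref{eq:descent} and the de Rham comparison, we get
\[
\vartheta_x^{\dR}\colon\cE([x])\otimes B_{\dR}(Q)\cong M\otimes_{\tilde x}B_{\dR}(Q)\cong T_x\otimes B_{\dR}(Q).
\]
Changing $\tilde x$ changes the first map by $\varepsilon^0$ and the second by the inverse of the Taylor isomorphism. So $\vartheta^{\dR}_x$ is independent of the choices, and hence functorial in $x$.

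Let $x$ be classical. Take for $\tilde x$ the lift through $\overline K\subset B_{\dR}^+$, and for $z$ the Witt vectors of a finite extension of $k$. We see that $\vartheta_x^{\dR}$ identifies $\cE(z_x)\otimes E$ with $D_{\dR}(T_x)=D_x\otimes E$. Moreover \eqref{eq:c} holds for $\vartheta^{\dR}$ at classical points of $S^{(j)}$, by the construction of $\cE$ and $\Phi$. Hence so does \eqref{eq:gamma}.

For $e\in\cE(z_x)$, write $\vartheta^{\dR}_x(e)=\sum b_ie_i$ with $b_i\in E$ and $(e_i)$ a basis of $D_x$. For $j=0$, \eqref{eq:gamma} and (T2) say that $\gamma(b_i)=b_i$ for all $\gamma$ fixing $W(\bar k)$. So $\vartheta_x^{\dR}$ maps $\cE(z_x)$ onto $D_x$. For $j=1$ they say that this bijection commutes with $\varphi$. Thus at each classical point, $\vartheta^{\dR}_x$ comes from a $\varphi$-equivariant isomorphism $\vartheta_x$ over $B[1/t]$.

\emph{Step 4: comparison over $B[1/t]$.}
Let $x$ be the universal cover of a component of $S$. Let $\cH$ be the vector bundle on the Fargues--Fontaine curve of $Q^\flat$ attached to $\Hom(\cE([x])\otimes B,T_x\otimes B)$. Choose $h\geq 0$ such that $\vartheta^{\dR}_x$ has a pole of order at most $h$, and such that $\cH(-h\infty)$ has only negative slopes at all geometric points. The latter is possible because $\cO(1)$ is ample (\cite[Thm.~II.2.6]{FS}).

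Then $\vartheta_x^{\dR}$ gives a section of $\cH(h\infty)/\cH(-h\infty)$. The obstruction to lifting it to $\cH(h\infty)$ lies in $H^1(\cH(-h\infty))$. For a bundle with negative slopes, $H^0$ vanishes and $H^1$ is a separated $v$-sheaf over $\Spa Q$ (\cite[Prop.~II.3.4, II.3.5]{FS}). So the obstruction vanishes on a closed subspace of $\Spa Q$. By Step~3 this subspace contains the points above classical points, which are dense. Hence there is a unique lift $\vartheta_x$. By uniqueness, it specializes to the isomorphisms of Step~3.

The same argument applies to the inverse. By (P4), the remaining identities can be checked at classical points. Thus the two lifts are inverse to each other and Galois invariant, and they define an isomorphism $\vartheta$ over $S$. If two classical points $x,y$ of $S$ have the same image in $X$, then $c^0_{x,y}=1$, so $\vartheta_x=\vartheta_y$ by \eqref{eq:c}. Therefore $\vartheta$ descends to $X$.

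Finally, $(\cE,\vartheta)$ is unchanged when $S$ is replaced by $S\sqcup S'$ for another choice $S'$. So it is independent of $S$ and compatible with localization.
\end{proof}

\section{A Harnack inequality for periods} \label{sec:harnack}

We now bound the transport data of all crystalline local systems at once. Let $\kappa\supset k$ be algebraically closed, and let $\widehat O$ be the completed local ring of $R\,\widehat\otimes_WW(\kappa)$ at a $\kappa$-point. The local map from the corresponding localization of $R$ to $\widehat O$ is flat, and its closed fiber is geometrically regular because $k$ is perfect. Since $R$ is excellent, $R\to\widehat O$ is regular (\cite{And}). So $\widehat O$ is normal if $R$ is, and $\widehat O$ is integrally closed in $\widehat O[1/p]$ if $R$ is so in $R[1/p]$ (\cite[6.14.1, 6.14.4]{EGA}).

\begin{lem} \label{lem:chain}
Suppose $\fX$ is $\eta$-unibranch. Let $x,y\colon R\to\cO_{C_\kappa}$ be discrete points with $[x]=[y]$, and let $R'$ be the normalization of $(R\,\widehat\otimes_WW(\kappa))_{\mathrm{red}}$. There are discrete points $x=x_0,x_1,\dots,x_n=y$ such that any two consecutive ones lift to $W(\kappa)$-linear points of $R'$ with the same reduction.
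\end{lem}

\begin{proof}
We may assume $R$ is reduced. Let $R^+$ be its integral closure in $R[1/p]$, a finite $R$-algebra. Suppose $\bar x\colon R\to\kappa$ had two extensions to $R^+$. Then $R^+/p$ would acquire a nontrivial idempotent over the strict henselization of $R/p$ at $\bar x$, hence over a connected affine \'etale neighborhood of $\bar x$. This neighborhood lifts to some $\Spf R_1$ \'etale over $\fX$, and the idempotent lifts to $R^+\otimes_RR_1\subset R_1[1/p]$. This contradicts the hypothesis. So $x$ and $y$ have the same reduction on $R^+$, and we may assume $R=R^+$.

Let $\widehat O$ be the completed local ring at $\bar x$ as above. It is integrally closed in $\widehat O[1/p]$, so $\Spec\widehat O[1/p]$ is connected. The base change of $R'$ to $\widehat O$ is a product of finite local $\widehat O$-algebras $O_i$. The images of the $\Spec O_i[1/p]$ are closed and cover $\Spec\widehat O[1/p]$. Hence $x$ and $y$ are joined by a chain of these images in which consecutive members meet. Choose the $x_i$ above closed points of the intersections.
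\end{proof}

\begin{lem} \label{lem:harnack}
Suppose $k=\bar k$. Let $\Omega\subset X$ be the tube of a $k$-point of $\fX$ whose completed local ring is normal. Let $U\subset\Omega$ be an open affinoid that is a polydisc over a finite extension of $K_0$, let $\xi$ be its Gauss point, and let $x\in\Omega$ be classical. There are a connected open affinoid $V\subset\Omega$ containing $U$ and $x$, and an integer $h\geq 0$, such that
\[
\inf_{\tilde x}v_{p^h}(s(\tilde x))\ \ge\ \inf_{\tilde\xi}v_1(s(\tilde\xi))\qquad\text{for all }s\in B^+(Q_V).
\]
Here $\tilde x$ and $\tilde\xi$ run over the points of $Q_V$ above $x$ and $\xi$.
\end{lem}

\begin{proof}
The generic fiber of a connected normal formal scheme, flat and formally of finite type over $W$, is normal and connected (\cite[7.1.9, 7.4.1]{dJ}). This applies to $\Omega$. Choose the $f_i$ to vanish at the given $k$-point, so that $\Omega$ is the union of the affinoids $V_N=\{v(f_i)\ge1/N\text{ for all }i\}$. For large $N$, one connected component $V'$ of $V_N$ contains $U$ and $x$. Let $V$ be the component of $V_{N+1}$ containing $V'$.

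The ring $A=\cO(V)^\circ$ is an excellent normal domain. It is integral over the closed subring generated over $W$ by the $f_i$ and the $f_i^{N+1}/p$ (\cite[6.3.4]{BGR}). These elements are topologically nilpotent on $V'$. So the image of $A$ in $\cO(V')^\circ/\cO(V')^{\circ\circ}$ is integral over $k$. As this last ring is reduced and has no nontrivial idempotents, the image is $k$. Hence $x$ and $\xi$ are centered at the same maximal ideal $\fm$ of $A$.

The local ring $A_\fm$ is analytically irreducible of dimension $\dim V+1$. The residue field of $\xi$ has transcendence degree $\dim V$ over $k$, so $\xi$ is a divisorial valuation. By the Izumi--Rees theorem (\cite{Rees}), a divisorial valuation centered at the maximal ideal of an analytically irreducible noetherian local ring is at most a constant times the $\fm$-adic order. Since $v(\fm(x))>0$, there is $h$ such that
\begin{equation} \label{eq:izumi}
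v(b(\xi))\le p^h\,v(b(x))\qquad\text{for all }b\in A.
\end{equation}

For $a\in Q_V^\circ$ put $v_x(a)=\inf_{\tilde x}v(a(\tilde x))$, and define $v_\xi(a)$ likewise. Suppose $a$ comes from a finite Galois cover of $V$, and write $\prod_g(Z-ga)=Z^n+\sum_ib_iZ^{n-i}$ with $b_i\in A$. The Newton polygon gives $v_x(a)=\min_iv(b_i(x))/i$, and similarly for $\xi$. So \eqref{eq:izumi} gives $v_\xi(a)\le p^hv_x(a)$, with a constant independent of the cover. This inequality extends to $Q_V^\circ$ by continuity, and to $Q_V^{\flat\circ}$ through $a\mapsto a^\sharp$. By \eqref{eq:vrho}, the lemma follows for $s\in\Ainf(Q_V)[1/p]$, and then for all $s$ by continuity.
\end{proof}

\begin{prop} \label{prop:bound}
Suppose $\fX$ is $\eta$-unibranch, and let $V\subset X^{(j)}$ be a connected open affinoid. There is a constant $a_V$ such that
\[
v_1\bigl((c^j)^{\pm1}\bigr)\ge-a_Vr\quad\text{over }Q_V
\]
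for every $r\geq 1$ and every crystalline structure $(\cE,\vartheta)$ on a local system $T$ with weights in $[-r,r]$.
\end{prop}

\begin{proof}
Call an invertible matrix $\Psi$ depending on $(T,\cE,\vartheta,r)$ \emph{bounded} if $v_1(\Psi^{\pm1})\ge-ar$ with $a$ independent of these data. Products and inverses of bounded matrices are bounded. All points and fields chosen below are independent of the data.

\emph{Step 1: reduction to a normal tube.}
The residue field of a Shilov point of $V$ is discretely valued, so it embeds in a finite extension of some $W(\kappa)[1/p]$. By (P4) and the $\Gamma_V$-invariance of $c^j$, it suffices to show that $c^j_{x,y}$ is bounded for each pair of discrete points. For $\gamma$ inducing $\sigma^j$ we have $c^j_{x,y}=c^0_{\gamma x,y}\circ\can_\gamma$. So by \eqref{eq:can} we may assume $j=0$. By Lemma~\ref{lem:chain} we may then assume that $k=\bar k$, that $R$ is normal, and that $x,y$ are classical points of one tube $\Omega$.

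Fix a basis of $D=\cE(z_x)$. For every test point $w$ of $\Omega$ there is a canonical map $z_x\to[w]$. So $\vartheta_w$ is given by a matrix $\Theta_w$, well defined up to a change of basis of $T_w$. We have $c^0_{x,y}=\Theta_y\Theta_x^{-1}$.

\emph{Step 2: two generic points.}
Near a smooth classical point, $\Omega$ contains an open affinoid $U=\Spa K_1\langle s_1,\dots,s_d\rangle$ with $K_1/K_0$ finite. Let $\kappa\subset\kappa'$ be algebraic closures of $k(\alpha)\subset k(\alpha,\beta)$, where $\alpha$ and $\beta$ are $d$-tuples of indeterminates. Define discrete points $w$ and $w'$ of $U$, with values in $C_\kappa\subset C_{\kappa'}$, by
\[
w(s_i)=[\alpha_i],\qquad w'(s_i)=[\alpha_i]+p[\beta_i].
\]
Lemma~\ref{lem:field} gives invertible matrices $g$ over $W(\kappa)[1/p]$ and $g'$ over $W(\kappa')[1/p]$ such that $\Theta_wg$ and $\Theta_{w'}g'$ are bounded. Moreover, the matrix $G$ of $\varphi$ in the basis $g$ of $D\otimes W(\kappa)$ satisfies $v(G^{\pm1})\ge-r$. We claim that $\Theta_{w'}g$ is bounded.

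Both $w$ and $w'$ induce the Gauss valuation on $K_1\langle s\rangle$, and $C_\kappa$ is a completed algebraic closure of $K_1([\alpha])$. So there is an isometric $K_1$-embedding $\tau\colon C_\kappa\to C_{\kappa'}$ with $\tau w=w'$. On residue fields it induces an automorphism of $\kappa$ over $k(\alpha)$. Such an automorphism lifts to an isometric automorphism of $C_\kappa$ over $K_1([\alpha])$. We may therefore choose $\tau$ to induce the inclusion $\kappa\subset\kappa'$.

By functoriality $\tau(\Theta_w)=\Theta_{w'}$. Hence
\[
g'^{-1}\tau(g)=(\Theta_{w'}g')^{-1}\,\tau(\Theta_wg)
\]
is a bounded matrix over $\Ainf(C_{\kappa'})[1/p]$. The reduction map to $W(\kappa')[1/p]$ does not decrease $v_1$, by \eqref{eq:vrho}. It sends $\tau(g)$ to $g$ and fixes $g'$. So $g'^{-1}g$ is bounded, which proves the claim.

\emph{Step 3: spreading the bound.}
Extend scalars from $W$ to $W(\kappa)$. The completed local ring remains normal, and $w'$ now lies above the Gauss point $\xi$ of the polydisc $\{v(s_i-[\alpha_i])\ge1\}$. On the tube, the matrix $\Psi=\Theta g$ satisfies $\varphi(\Psi)=\Psi G$, and $t^r\Psi^{\pm1}$ has entries in $B^+$ by \eqref{eq:poles}. The fundamental group acts on $\Psi$ by invertible matrices over $\Zp$, so $v_1(\Psi^{\pm1})$ is the same at all points above $\xi$.

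Apply Lemma~\ref{lem:harnack} to the entries of $t^r\Psi^{\pm1}$. It gives an integer $h$, independent of the data, such that
\[
v_1\bigl(\varphi^h(t^r\Psi_x^{\pm1})\bigr)=v_{p^h}(t^r\Psi_x^{\pm1})\ge v_1(t^r\Psi_{w'}^{\pm1}).
\]
By Step~2, the matrix $\varphi^h(\Psi_x)=\Psi_xG\sigma(G)\cdots\sigma^{h-1}(G)$ is bounded. Hence so is $\Psi_x$. Likewise $\Psi_y$ is bounded, and so is $c^0_{x,y}=\Psi_y\Psi_x^{-1}$.
\end{proof}

\begin{cor} \label{cor:natural}
Suppose $\fX$ is $\eta$-unibranch. Let $c,c'$ be the transport data of crystalline structures on $T,T'$. Every morphism of local systems $u\colon T\to T'$ satisfies $uc=c'u$. In particular, $c$ depends only on $T$.
\end{cor}

\begin{proof}
Compose the crystalline structure of $T\oplus T'$ with the automorphism $\left(\begin{smallmatrix}1&0\\p^{-n}u&1\end{smallmatrix}\right)$ of $(T\oplus T')[1/p]$. The transport datum of the new structure has lower left block $p^{-n}(uc-c'u)$. By Proposition~\ref{prop:bound}, its valuation is bounded below independently of $n$. So $uc=c'u$.
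\end{proof}

\section{Proof of main theorem} \label{sec:proof}

Suppose $\fX$ is $\eta$-unibranch. Let $T$ be a local system that is crystalline at all classical points, and suppose $T/p^nT$ is torsion crystalline with weights in $[-r_n,r_n]$, where $r_n=o(n)$. We may assume that $r_n$ is positive and nondecreasing. We will construct a canonical transport datum on $T$ over each affine open subset of $\fX$. The crystalline structures given by Theorem~\ref{thm:criterion} then glue. So assume $\fX$ is affine.

Fix a connected open affinoid $V\subset X^{(j)}$. Let $(x,y)$ be its tautological point over $Q=Q_V$, and put $H=\Hom_{\Zp}(T_x,T_y)$. For a crystalline local system $L$, write $c_L$ for its isomorphism $c^j_{x,y}$. Implied constants below do not depend on $n$.

Let $L\to T/p^nT$ be a surjection, with $L$ crystalline with weights in $[-r,r]$. Choose $\Zp$-linear maps $\alpha\colon T_x\to L_x$ and $\beta\colon L_y\to T_y$ compatible with the projections to $T/p^nT$. We call
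\[
\beta c_L\alpha\in H\otimes\bigl(t^{-2r}B^+(Q)\bigr)^{\varphi=1}
\]
an \emph{$(n,r)$-approximation}.

\begin{lem} \label{lem:approx}
The difference of two $(n,r)$-approximations has $v_1\ge n-a_Vr$.
\end{lem}

\begin{proof}
Two choices of $\beta$ differ by a multiple of $p^n$, and Proposition~\ref{prop:bound} applies to $L$. Two choices of $\alpha$ differ by a map into $L'_x$, where $L'=\ker(L\to T/p^nT)$. This local system is isogenous to $L$, hence crystalline. As $c_L$ restricts to $c_{L'}$ and $\beta(L'_y)\subset p^nT_y$, Proposition~\ref{prop:bound} for $L'$ gives the bound.

Finally, given $L_1$ and $L_2$, their fiber product $L_3$ over $T/p^nT$ is isogenous to $L_1\oplus L_2$. Let $u\colon L_3\to L_i$ be a projection. By Corollary~\ref{cor:natural}, $\beta_ic_{L_i}(u\alpha_3)=(\beta_iu)c_{L_3}\alpha_3$. This is an approximation for both $L_i$ and $L_3$.
\end{proof}

Choose an $(n,r_n)$-approximation $c_n$ for each $n$. Both $c_n$ and $c_{n+1}$ are $(n,r_{n+1})$-approximations, and $\Gamma_V$ permutes the approximations. So
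\begin{equation} \label{eq:cauchy}
v_1(c_{n+1}-c_n)\ge n-a_Vr_{n+1},\qquad v_1(gc_n-c_n)\ge n-a_Vr_n\quad(g\in\Gamma_V).
\end{equation}
If $r_n=r$ is constant, the $c_n$ therefore converge in $H\otimes(t^{-2r}B^+)^{\varphi=1}$. In general we must control the order of the pole. The next two lemmas are needed only for this.

\begin{lem} \label{lem:tate}
Let $E$ be a finite extension of $W(\kappa)[1/p]$. There is a constant $b$ such that for all $u\in C_\kappa$ and all integers $m\neq0$,
\[
v(u)\ge\inf_{g\in G_E}v\bigl(gu-\chi(g)^mu\bigr)-v(m)-b.
\]
\end{lem}

\begin{proof}
Let $N$ be the infimum. By \cite{Ax}, after changing $u$ by an element of valuation at least $N-O(1)$, we may assume that it lies in the completion of the cyclotomic extension $E_\infty$. By \cite[\S 3.1]{Tate}, for a sufficiently high layer $E'$, this completion is a topological direct sum $E'\oplus Z$ of Galois modules with the following property. A generator $g$ of $\mathrm{Gal}(E_\infty/E')$ satisfies $v(gz-z)<v(z)+v(\chi(g)-1)$ for all nonzero $z\in Z$. So $g-\chi(g)^m$ raises valuations by at most $v(\chi(g)-1)$ on $Z$, and by $v(\chi(g)-1)+v(m)$ on $E'$.
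\end{proof}

Put $I=[3/2,3p/2]$ and $v_I=\inf_{\rho\in I}v_\rho$. By (P2), we have $v_I\ge v_1-O(r)$ on $t^{-2r}B^+$. So \eqref{eq:cauchy} holds for $v_I$ with a larger constant.

\begin{lem} \label{lem:limit}
The $c_n$ converge for $v_I$ to a $\Gamma_V$-invariant element $c$ of $H\otimes B(Q)[1/t]^{\varphi=1}$.
\end{lem}

\begin{proof}
The pullback of $T$ to the cover $S$ in the proof of Theorem~\ref{thm:criterion} is de Rham by \cite{LZ}. Specializing its Hodge--Tate filtration shows that $T$ is Hodge--Tate at every discrete point. Choose a discrete point above each Shilov point of $V$. Choose $h$ such that $H$ has weights in $[-h,h]$ at these points, and put $e(m)=\sum_{|i|\le h}v(m-i)$ for $m>h$.

The only power of $p$ in $I$ is $p$. So $\theta'=\theta\circ\varphi\colon B_I(Q)\to Q$ is surjective with kernel $tB_I(Q)$. For $s\in H\otimes B_I(Q)$, put
\[
\delta_m(s)=\inf_{g\in\Gamma_V}v_I\bigl(gs-\chi(g)^ms\bigr).
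\]
Let $m>h$. Apply Lemma~\ref{lem:tate} at the chosen points to the Hodge--Tate components of all $\Gamma_V$-translates of $\theta'(s)$. By (P4), we get $v(\theta'(s))\ge\delta_m(s)-e(m)-O(1)$, uniformly in $m$ and $s$. By the open mapping theorem for $\theta'$, we can write $s=ts'+u$ with
\[
v_I(u)\ge\delta_m(s)-e(m)-O(1).
\]
Since $g(t)=\chi(g)t$, it follows that $\delta_{m-1}(s')\ge\delta_m(s)-e(m)-O(1)$.

Start with $s=t^{2r_n}c_n$ and $m=2r_n$, so that $\delta_m(s)\ge n-O(r_n)$. Repeat the division as long as $m>h$. Since $\sum_{h<m\le2r_n}e(m)=O(r_n)$, we obtain $c_n'\in H\otimes t^{-h}B_I(Q)$ with $v_I(c_n-c_n')\ge n-O(r_n)$.

As $r_n=o(n)$, \eqref{eq:cauchy} shows that $c_n'$ and $c_n$ converge to a $\Gamma_V$-invariant element $c\in H\otimes t^{-h}B_I(Q)$. By continuity, $\varphi(c)=c$ over $B_{[3/2,3/2]}(Q)[1/t]$. The Fargues--Fontaine curve is obtained by gluing the two ends of $I$ along $\varphi$. So $t^hc$ is a global section of $H\otimes\cO(h)$, that is, an element of $H\otimes B(Q)^{\varphi=p^h}$.
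\end{proof}

By Lemma~\ref{lem:approx}, the limit does not depend on any choice. As $V$ varies, the limits glue to a map $c^j$ on $X^{(j)}$.

\begin{prop}
The pair $(c^0,c^1)$ is a transport datum on $T$.
\end{prop}

\begin{proof}
Let $x,y,w$ be classical points as in (T1). Choose $L\to T/p^nT$ with weights in $[-r_n,r_n]$, and maps $\alpha,\beta$ at each of the three points. The map $\alpha_y\beta_y-1$ sends $L_y$ into $L'_y$. So by Proposition~\ref{prop:bound} for $L$ and $L'$,
\[
v_1\bigl((\beta_wc_{L,y,w}\alpha_y)(\beta_yc_{L,x,y}\alpha_x)-\beta_wc_{L,x,w}\alpha_x\bigr)\ge n-O(r_n).
\]
Passing to the limit gives (T1). The whole construction applies equally to $c_L^{-1}$, and the same estimate shows that the resulting limit is inverse to $c^j$.

For (T2), fix a classical point $x$ and an automorphism $\gamma$. The maps $\can_\gamma$ are functorial on crystalline representations of $G_E$ and satisfy \eqref{eq:can}. So the proof of Lemma~\ref{lem:approx} applies to approximations formed with $\can_\gamma$ from crystalline $G_E$-lattices surjecting onto $T_x/p^nT_x$. The value of $c_n$ at $(x,\gamma x)$ is such an approximation, by (T2) for $L$. Since $T_x$ is crystalline, its own map $\can_\gamma$ is another one. Their difference has $v_1\geq n-O(r_n)$, and (T2) follows in the limit.
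\end{proof}

We have now established the first part of the following theorem.

\begin{thm} \label{thm:main}
Let $\fX$ be $\eta$-unibranch, and let $T$ be a local system of rank $d$ on $X$. Suppose $T/p^nT$ is torsion crystalline with weights in an interval $I_n$ for each $n$.
\begin{enumerate}
\item If $I_n=[-r_n,r_n]$ with $r_n=o(n)$, and $T$ is crystalline at all classical points, then $T$ is crystalline.
\item If $I_n=[0,r]$ for all $n$, then $T$ is crystalline with weights in $[0,r]$.
\item If $I_n=[0,r_n]$ with $r_n<\frac1{2d}\log_{16}n$ for large $n$, then $T$ is crystalline.
\end{enumerate}
\end{thm}

\begin{proof}
The torsion hypothesis restricts to every classical point. In case (2), the stalks are crystalline with weights in $[0,r]$ by \cite{Liu07}. In case (3), they are crystalline by \cite{Gao18}, applied to their duals. Now apply (1).
\end{proof}

The hypothesis on $\fX$ is necessary.

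\begin{prop} \label{prop:converse}
Suppose $\fX$ is connected and $X=X_0\sqcup X_1$ with both parts nonempty. Let $T$ be $\Zp$ on $X_0$ and $\Zp(1)$ on $X_1$. Then every $T/p^nT$ is torsion crystalline with weights in $[0,1]$, but $T$ is not crystalline.
\end{prop}

\begin{proof}
The local system $T$ is a quotient of $\Zp\oplus\Zp(1)$, which is crystalline. The image of $X_i$ in the special fiber is closed: locally, it is the special fiber of the flat quotient of $R$ with generic fiber $X_i$. The two images cover a connected space, so they share a closed point. An $F$-isocrystal associated with $T$ would have rank one, and would have both slope $0$ and slope $-1$ at that point.
\end{proof}

\begin{rem}
The conjecture can fail even when $X$ is connected and each $T/p^nT$ is the reduction of a crystalline local system. Let $p$ be odd and $R=\Zp+pW(\mathbf F_{p^2})$. An unramified local system of rank $d$ is crystalline over $\Spf R$ exactly when its Frobenius is a square in $\mathrm{GL}_d(\Qp)$. Let $u\in\Zp^\times$ be a nonsquare. For $n\geq 1$, the matrix $u\left(\begin{smallmatrix}1&1\\p^{2n}u&1\end{smallmatrix}\right)$ represents the square $u(1+p^n\sqrt u)$ of the field $\Qp(\sqrt u)$. The limit $u\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ is not a square.
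\end{rem}

\begin{eg} \label{eg:cone}
Purity and the pointwise criterion fail on normal models. Let $p>3$, $k=\bar k$, and
\[
R=W\langle f_1,f_2\rangle/(f_1^3+f_2^3+p^3).
\]
The blow-up of $(f_1,f_2,p)$ is semistable. Its special fiber is the Fermat cubic with three affine lines attached, each at one point. A connected \'etale double cover of the cubic extends to an \'etale cover of the blow-up, and so defines a local system $T$ of rank one and order two on $X$. It is trivial at all classical points and over the smooth locus of $\fX$.

Suppose $T$ were crystalline. On the tube $\Omega$ of the singular point, $\cE$ would be trivial. By \eqref{eq:poles} with $r=0$, the sheaf $T[1/p]=(T\otimes B)^{\varphi=1}$ would be constant on $\Omega$. But the double cover of $\Omega$ is the generic fiber of a connected normal formal scheme, so it is connected.
\end{eg}

\section{Crystalline deformation ring} \label{sec:def}

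Let $\fX$ be connected and $\eta$-unibranch, so that $X$ is connected, and let $G_X$ be the profinite fundamental group of $X$. Fix $r\ge1$. We use a variant of Ramakrishna's construction (\cite{Ram}). Let $J\subset\Zp[\![G_X]\!]$ be the intersection of the annihilators of all crystalline local systems with weights in $[0,r]$.

\begin{prop} \label{prop:ideal}
A local system $T$ is crystalline with weights in $[0,r]$ if and only if $JT=0$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:main}, the class of crystalline local systems with weights in $[0,r]$ is stable under torsion-free quotients. It is also stable under isogeny and under $L\mapsto L^\vee(r)$, hence under subobjects.

Suppose $JT=0$. The annihilator of $T/p^nT$ is open and contains $J$. The annihilators defining $J$ form a directed family of closed ideals. By compactness, the annihilator of $T/p^nT$ contains that of a single $L$ in the class. The image $\Lambda$ of $\Zp[\![G_X]\!]$ in $\mathrm{End}(L)$ is a submodule of a sum of copies of $L$, so it belongs to the class. Since $T/p^nT$ is a quotient of a power of $\Lambda$, Theorem~\ref{thm:main} applies to $T$. The converse is clear.
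\end{proof}

Let $V_0$ be an absolutely irreducible representation of $G_X$ of dimension $d$ over a finite field of characteristic $p$. By \cite[Thm.~2.3]{dSL}, it has a universal deformation over a profinite local ring $A_{\mathrm{univ}}$. This gives a continuous map $\rho\colon\Zp[\![G_X]\!]\to M_d(A_{\mathrm{univ}})$. Let $\mathfrak a_r$ be the closed ideal generated by the entries of the matrices in $\rho(J)$.

\begin{thm} \label{thm:def}
Let $A$ be a finite flat $\Zp$-algebra, and let $f\colon A_{\mathrm{univ}}\to A$ be a continuous homomorphism. The local system defined by $f\circ\rho$ is crystalline with weights in $[0,r]$ if and only if $f(\mathfrak a_r)=0$.
\end{thm}

\begin{proof}
We have $f(\mathfrak a_r)=0$ exactly when $J$ acts as zero on $A^d$. Now apply Proposition~\ref{prop:ideal}.
\end{proof}

\end{document}
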